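\documentstyle[aps,amsmath,amssymb]{revtex}

\begin{document}

\title{Upper Bounds on the Moment of Inertia of a Trapped Gas from the Width of its Quadrupole Response}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
The known relation between the moment of inertia $\Theta$ of a trapped gas and its quadrupole response involves an inverse cubic frequency moment. With finite resolution it bounds $\Theta$ only from below, and so cannot establish superfluidity. We derive the missing upper bound, for arbitrary interactions and any temperature $T>0$. In an axisymmetric trap $\Theta$ is bounded by the width of the quadrupole line, which a record of finite duration determines with an explicit error. A system with the rigid moment of inertia must have a width at least of order $\sqrt{T/\Theta_{\rm rig}}$, and this scale is optimal. In a deformed trap we bound the inertia carried by all the unresolved slow modes, which makes the known relation two-sided. The bounds are unconditional for bosons. For fermions they require an a priori bound on the rotational free energy.
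\end{abstract}

\bigskip

Angular oscillations have been used to look for superfluidity in Bose-Einstein condensates \cite{Marago}, in strongly interacting Fermi gases \cite{Wright} and in dipolar supersolids \cite{Tanzi,Norcia}. The quantity at stake is the moment of inertia $\Theta=\lim_{\Omega\to0}\langle J\rangle/\Omega$, where $J$ is the angular momentum along $z$ induced by the term $-\Omega J$. In a superfluid $\Theta$ falls below the rigid value $\Theta_{\rm rig}=M\langle\sum_i(x_i^2+y_i^2)\rangle$. For a harmonic trap with $\omega_x\neq\omega_y$ and rotationally invariant interactions, Zambelli and Stringari \cite{ZS} proved that ($\hbar=k_B=1$)
\begin{equation}
\Theta=\frac{M^2}{\pi}(\omega_x^2-\omega_y^2)^2\int d\omega\,\left|\frac{\chi_Q''(\omega)}{\omega^3}\right| ,
\label{ZS}
\end{equation}
where $\chi_Q$ is the response function of $Q=\sum_ix_iy_i$.

The integrand is positive, so the resolved part of the spectrum gives a lower bound on $\Theta$. Leggett's variational argument \cite{Leggett} also gives a lower bound. Evidence of superfluidity requires an {\em upper} bound, and Eq.~(\ref{ZS}) does not supply one, because a mode of arbitrarily small amplitude can carry any amount of inertia if it is slow enough. This difficulty occurs in practice. A normal gas in the collisional regime oscillates at the superfluid frequency \cite{GOS,Wright}, and the two have been told apart by actually rotating the sample \cite{Cozzini,Riedl}. In two-dimensional supersolids the dominant frequency is insensitive to superfluidity \cite{Norcia}. The most detailed analysis of this case \cite{RRS} recovers $\Theta$ only by assuming that the observation outlasts the relevant slow modes. In an axisymmetric trap Eq.~(\ref{ZS}) gives no information.

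Here we show that the linear quadrupole response of the gas at rest does bound $\Theta$ from above, with no assumption on the slow modes. Such modes may be invisible at their own frequency, but their angular momentum fluctuates thermally, and the resulting Coriolis force broadens the fast quadrupole line. The ingredients of this picture are known. A sum rule fixes the splitting of the quadrupole modes of a cloud with given angular momentum \cite{ZS98}, thermal rotation broadens molecular bands \cite{Gordon}, and hydrodynamic fluctuations set a minimal viscosity \cite{fluct}. What is new, to our knowledge, is a set of exact many-body inequalities for $\Theta$, Eqs.~(\ref{main}), (\ref{main2}) and (\ref{twosided}) below.

We consider $N$ particles in two or three dimensions with Hamiltonian
\begin{equation}
H=\sum_{i=1}^N\frac{{\bf p}_i^2}{2M}+U({\bf r}_1,\dots,{\bf r}_N).
\label{H}
\end{equation}
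The real potential $U$ contains the trap and the interactions. It is arbitrary, provided it is regular and confining enough for the thermal sums below to converge. The gas is in canonical equilibrium at $T=1/\beta>0$, with levels $E_n$, weights $\rho_n=e^{-\beta E_n}/{\cal Z}$ and transition frequencies $\omega_{mn}=E_m-E_n$. Time reversal gives $\langle J\rangle=0$. To an observable $X$, with its mean subtracted, we associate the positive even measure
\begin{equation}
d\nu_X(\omega)=\sum_{m,n}\frac{\rho_n-\rho_m}{\omega_{mn}}\,|X_{mn}|^2\,\delta(\omega-\omega_{mn})\,d\omega ,
\label{nu}
\end{equation}
where the quotient stands for $\beta\rho_n$ if $\omega_{mn}=0$. For $\omega\ne0$ one has $d\nu_X=|\chi_X''/\omega|\,d\omega/\pi$. If the gas is equilibrated with a weak term $-\eta X$ which is removed at $t=0$, the signal is $\eta R_X(t)$ with $R_X(t)=\int d\nu_X\cos\omega t$. For $X=Q$ in a deformed harmonic trap this is the usual scissors experiment. Linear response theory and the $f$-sum rule give
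\begin{equation}
\Theta=\int d\nu_J ,\qquad \int\omega^2\,d\nu_Q=\frac{\Theta_{\rm rig}}{M^2}.
\label{sums}
\end{equation}

Equation (\ref{ZS}) follows from the fact that $Q$ is proportional to the time derivative of $J$. We use a different connection, which does not involve the trap. Let $P=\sum_i(x_i^2-y_i^2)/2$ and $\dot X=i[H,X]$. Then $\dot Q=\sum_i(x_ip_i^y+y_ip_i^x)/M$, and $\ddot Q$ equals $2\sum_ip_i^xp_i^y/M^2$ plus a function of the positions. Hence, for every $U$,
\begin{equation}
[P,Q]=0,\qquad [P,\dot Q]=0,\qquad [P,\ddot Q]=\frac{2i}{M^2}J .
\label{comm}
\end{equation}
The time derivative of the second relation gives $[\dot P,\dot Q]=-2iJ/M^2$. The operator $A=P+iQ$ therefore satisfies
\begin{equation}
[A^\dagger,A]=0,\qquad [\dot A^\dagger,\dot A]=\frac{4}{M^2}J .
\label{commA}
\end{equation}
The expectation value of the last identity is the sum rule of Ref.~\cite{ZS98}. In a gas at rest it reduces to $0=0$, but the identity also holds state by state, and this is what we exploit.

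Suppose first that $U$ is invariant under rotations about $z$. The eigenstates can be given angular momenta $J_n$, and $\Theta=\beta\langle J^2\rangle$. The strength $a_{mn}=|A_{mn}|^2$ vanishes unless $J_m=J_n+2$, so that $|Q_{mn}|^2=(a_{mn}+a_{nm})/4$. For any even function $h$ we then have
\begin{equation}
\int h\,d\nu_Q=\frac12\sum_{m,n}a_{mn}\,h(\omega_{mn})\,\frac{\rho_n-\rho_m}{\omega_{mn}} .
\label{conv}
\end{equation}
Choose any frequency $\omega_0>0$. The diagonal elements of Eq.~(\ref{commA}) give
\begin{equation}
\frac{4J_n}{M^2}=\sum_m(\omega_{mn}^2-\omega_0^2)(a_{mn}-a_{nm}).
\end{equation}
We multiply by $\rho_ng_n$, where $g_n=g(J_n)$ is any function of the angular momentum, sum over $n$, and exchange the indices in the second term. The result is the exact identity
\begin{equation}
\langle Jg(J)\rangle=\frac{M^2}{8}\sum_{m,n}a_{mn}(\omega_{mn}^2-\omega_0^2)
\Big[(g_n+g_m)(\rho_n-\rho_m)-(g_m-g_n)(\rho_n+\rho_m)\Big].
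\label{identity}
\end{equation}
Now take $g(J)=J$ for $|J|\le J_0$ and $g(J)=J_0\,{\rm sgn}J$ otherwise. Then $|g_n+g_m|\le2J_0$ and $0\le g_m-g_n\le2$. Using Eq.~(\ref{conv}) and $\rho_n+\rho_m=(\rho_n-\rho_m)\coth(\beta\omega_{mn}/2)$, we obtain
\begin{equation}
\langle Jg(J)\rangle\le J_0\,\Theta_{\rm rig}\Gamma+D ,
\label{basic}
\end{equation}
where, with $x_+=\max(x,0)$,
\begin{align}
\Gamma&=\frac{M^2}{2\Theta_{\rm rig}}\int|\omega|\,|\omega^2-\omega_0^2|\,d\nu_Q ,
\label{Gamma}\\
D&=\frac{M^2}{2}\int(\omega_0^2-\omega^2)_+\;\omega\coth\frac{\beta\omega}{2}\;d\nu_Q .
\label{D}
\end{align}
By Eq.~(\ref{sums}), $\Gamma$ is the average of $|\omega^2-\omega_0^2|/2|\omega|$ over the $f$-sum strength. It is thus the mean absolute width of the line at $\omega_0$, wings included. The term $D$ measures the fluctuations of $Q$ below the line. Both kernels are bounded at low frequency, so a weak mode contributes little however slow it is.

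Since $|J|\le Jg(J)/J_0+J_0/4$, optimizing Eq.~(\ref{basic}) over $J_0$ gives
\begin{equation}
\langle|J|\rangle\le\Theta_{\rm rig}\Gamma+\sqrt D ,
\label{absJ}
\end{equation}
for both Bose and Fermi statistics. If the distribution of $J$ is Gaussian, this already yields $\Theta\le(\pi/2T)(\Theta_{\rm rig}\Gamma+\sqrt D)^2$.

Gaussian statistics need not be assumed. It is enough to exclude rare states of very large angular momentum, through the condition
\begin{equation}
{\rm Tr}\,e^{-\beta(H-\Omega J)}\le{\cal Z}\,e^{\beta\Theta_*\Omega^2/2}
\qquad\hbox{for }|\Omega|\le\Omega_* ,
\label{apriori}
\end{equation}
with some $\Theta_*\ge\Theta_{\rm rig}$. For bosons, and for distinguishable particles, this condition can be proved in any trap. Indeed $H-\Omega J$ describes particles in the vector potential $M{\boldsymbol\Omega}\times{\bf r}$ and in the softened potential $U_\Omega=U-M\Omega^2\sum_i(x_i^2+y_i^2)/2$. The diamagnetic inequality \cite{Simon} states that the modulus of the kernel of $e^{-\beta H}$ with a vector potential does not exceed the kernel without it. Summing over permutations, we bound the left side of Eq.~(\ref{apriori}) by the partition function at rest in $U_\Omega$. The logarithm of that partition function is convex in $\Omega^2$, with derivative $\beta/2$ times the rigid moment of inertia. Hence Eq.~(\ref{apriori}) holds with $\Theta_*$ equal to the rigid moment in the potential $U_{\Omega_*}$. This is a static quantity, close to $\Theta_{\rm rig}$ when $\Omega_*$ is small compared with the trap frequencies. For fermions Eq.~(\ref{apriori}) is a hypothesis. It is satisfied by a gas that rotates rigidly up to $\Omega_*$, which is the alternative that a test of superfluidity has to exclude.

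Define $J_*=\sqrt{T\Theta_*}$ and $t_*=\sqrt{\Theta_*/T}$, and let $1\le\lambda\le\Omega_*t_*$. Suppose a real variable $c$ has a positive distribution with $\langle e^{\pm\lambda c/J_*}\rangle\le Ke^{\lambda^2/2}$. Then
\begin{equation}
\big\langle|c|\,(|c|-\lambda J_*)_+\big\rangle\le2KJ_*^2\,e^{-\lambda^2/2}.
\label{tail}
\end{equation}
To see this, put $\xi=|c|/J_*-\lambda$. For $\xi\ge0$ the quantity being averaged is
\[
J_*^2(\lambda\xi+\xi^2)\le J_*^2(e^{-1}+4e^{-2})\,e^{\lambda\xi}\le J_*^2\,e^{-\lambda^2}e^{\lambda|c|/J_*},
\]
and it vanishes for $\xi<0$. Equation (\ref{apriori}) at $\Omega=\pm\lambda/t_*$ shows that $c=J$ satisfies the assumption with $K=1$. Since $J^2=Jg(J)+|J|(|J|-J_0)_+$, Eqs.~(\ref{basic}) and (\ref{tail}) with $J_0=\lambda J_*$ give our first main result,
\begin{equation}
\Theta\le\lambda\,\Theta_{\rm rig}\,\Gamma t_*+\frac DT+2\Theta_*\,e^{-\lambda^2/2}.
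\label{main}
\end{equation}
It is valid for every $\omega_0$ and every $\lambda$ in the range above.

The term $D$ can be eliminated by the choice $\omega_0^2=\Theta_{\rm rig}/[M^2R_Q(0)]$, which involves only static quantities. In this case $\int(\omega^2-\omega_0^2)\,d\nu_Q=0$, so
\[
\int(\omega_0^2-\omega^2)_+\,d\nu_Q=\int(\omega^2-\omega_0^2)_+\,d\nu_Q\le\frac{2\Theta_{\rm rig}\Gamma}{M^2\omega_0}.
\]
As $\omega\coth(\beta\omega/2)$ increases with $|\omega|$, it follows that $D\le\Theta_{\rm rig}\Gamma\coth(\beta\omega_0/2)$. Therefore
\begin{equation}
\frac{\Theta}{\Theta_*}\le\Gamma\,(\lambda t_*+t_0)+2e^{-\lambda^2/2},
\qquad t_0=\beta\coth\frac{\beta\omega_0}{2}.
\label{main2}
\end{equation}
For $T\gtrsim\omega_0$ the time $t_0$ is of order $1/\omega_0$, much shorter than $t_*$ in a many-body sample. Equation (\ref{main2}) shows that a line with $\Gamma t_*\ll1$ implies a quenched moment of inertia, whatever the interactions. Conversely, for a normal system with $\Theta\simeq\Theta_*\simeq\Theta_{\rm rig}$ and $t_0\ll t_*$, the choice $\lambda=2.2$ gives
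\begin{equation}
\Gamma\gtrsim0.37\,\sqrt{T/\Theta_{\rm rig}} .
\label{normal}
\end{equation}

Unlike the integral (\ref{ZS}), the width can be obtained from a record of finite duration $t_m$ with a controlled error. We keep the static choice of $\omega_0$ and write
\[
|\omega|\,|\omega^2-\omega_0^2|=\omega(\omega^2-\omega_0^2)\,\big[{\rm sgn}(\omega-\omega_0)-{\rm sgn}\,\omega+{\rm sgn}(\omega+\omega_0)\big].
\]
Replacing each ${\rm sgn}\,x$ by $(2/\pi)\int_0^{t_m}dt\,\sin(xt)/t$ turns $\Gamma$ into
\begin{equation}
\Gamma(t_m)=\frac{M^2}{\pi\Theta_{\rm rig}}\int_0^{t_m}\frac{dt}{t}\,(2\cos\omega_0t-1)
\left(\frac{d^3R_Q}{dt^3}+\omega_0^2\frac{dR_Q}{dt}\right).
\label{Gammat}
\end{equation}
Each replacement has an error of at most $2/(\pi|x|t_m)$, because $|\int_s^\infty du\,\sin u/u|\le1/s$. Moreover
\[
|\omega(\omega+\omega_0)|+|\omega^2-\omega_0^2|+|\omega(\omega-\omega_0)|\le3\omega^2+\tfrac54\,\omega_0^2 .
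\]
Integrating with the help of Eq.~(\ref{sums}), we find
\begin{equation}
|\Gamma-\Gamma(t_m)|\le\frac{17}{4\pi t_m}.
\label{error}
\end{equation}
A record lasting a sufficiently large multiple of $t_*$ thus makes Eq.~(\ref{main2}) usable, even if the gas has relaxation times much longer than $t_*$.

Solvable systems show that neither term of Eq.~(\ref{basic}) can be reduced. For an ideal Bose or Fermi gas in a harmonic trap with $\omega_x=\omega_y=\omega_\perp$, the measure $\nu_Q$ is concentrated at $0$ and $\pm2\omega_\perp$. With $\omega_0=2\omega_\perp$ one has $\Gamma=0$, and Eq.~(\ref{identity}) with $g=J$ gives $\Theta=D/T$ exactly. The bound therefore reproduces the whole temperature dependence of $\Theta$, first calculated for bosons in Ref.~\cite{S96}. The same happens asymptotically with harmonic pair forces \cite{nota}.

The term containing $\Gamma$ is saturated by a normal system. Take two distinguishable particles in a plane, with $\zeta_k=x_k+iy_k$, and define $u=(\zeta_1+i\zeta_2)/\sqrt2$ and $v=(\zeta_1-i\zeta_2)/\sqrt2$. This change of variables preserves the form of the kinetic energy and of $J$, and gives $A=uv$. Let
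\begin{equation}
U=\tfrac12M\omega_0^2\big[(|u|-L)^2+|v|^2\big],
\end{equation}
and let $L\to\infty$ at fixed $T$ and $\omega_0$. The system separates into an oscillator $v$ and a rotor $u$ with levels $\ell^2/2ML^2$, so that $\Theta\simeq\Theta_{\rm rig}\simeq ML^2$. The operator $A$ raises $\ell$ by one and adds or removes an oscillator quantum. Its lines lie at $\pm\omega_0+(\ell+\frac12)/ML^2$, and the radial sidebands carry only a fraction $O(L^{-2})$ of the strength. Hence
\begin{equation}
\Theta_{\rm rig}\Gamma\simeq\langle|\ell|\rangle\simeq\langle|J|\rangle\simeq\sqrt{2T\Theta_{\rm rig}/\pi},
\end{equation}
while $D=O(L)$. Equation (\ref{absJ}) becomes an equality as $L\to\infty$, and the scale in Eq.~(\ref{normal}) is attained, with coefficient $\sqrt{2/\pi}\simeq0.80$.

The normalized signal of this rotor tends to $e^{-t^2/2t_*^2}\cos\omega_0t$. An ideal Bose gas with the same $T$, $\Theta_{\rm rig}$ and $\omega_0$ has, in the same limit, the signal $\cos\omega_0t$ and $\Theta/\Theta_{\rm rig}\to0$. The two signals agree for $t\ll t_*$. So no criterion based on $T$, $\Theta_{\rm rig}$ and a signal known to fixed relative accuracy can establish superfluidity from a much shorter record.

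We now turn to traps of arbitrary shape, where $J$ is not conserved. Fix a resolution $\omega_c$ and write $\Theta=\Theta_>+\Theta_<$, where $\Theta_<$ is the integral of $d\nu_J$ over $|\omega|\le\omega_c$. The part $\Theta_>$ is measurable. Under the conditions of Ref.~\cite{ZS} it is the integral (\ref{ZS}) restricted to $|\omega|>\omega_c$. In general it equals $\int_{|\omega|>\omega_c}d\nu_\tau/\omega^2$, where the torque $\tau=\dot J$ is a function of the positions. The task is to bound $\Theta_<$.

Divide the energy axis into windows $[\epsilon+kb,\epsilon+(k+1)b)$ of width $b>\omega_c$, and let $k(n)$ label the window containing $E_n$. Let $X^{(j)}$ be the part of an operator $X$ with $k(m)-k(n)=j$. We average over the offset $\epsilon$, uniformly in $[0,b)$, and denote this average by a bar. A given matrix element belongs to $X^{(j)}$ with probability $\Lambda(\omega_{mn}/b-j)$, where $\Lambda(x)=(1-|x|)_+$. Finally, let $w$ be the operator with eigenvalues $w_n=e^{-\beta[\epsilon+k(n)b]}/{\cal Z}$. It is constant in each window and satisfies $\rho_n\le w_n\le e^{\beta b}\rho_n$.

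The operator $C=J^{(0)}$ is Hermitian and commutes with $w$. It takes the place of the conserved angular momentum. Since $(\rho_n-\rho_m)/\omega_{mn}\le\beta(\rho_n+\rho_m)/2$, we have
\begin{equation}
\Big(1-\frac{\omega_c}{b}\Big)\Theta_<\le\int\Lambda(\omega/b)\,d\nu_J\le\beta\;\overline{{\rm Tr}\,wC^2}.
\label{step1}
\end{equation}

To bound the first moment of $|C|$, subtract the means from $P$ and $Q$ and set $F=\ddot Q+\omega_0^2Q$, with $\omega_0$ again arbitrary. Then $F_{mn}=(\omega_0^2-\omega_{mn}^2)Q_{mn}$, and Eq.~(\ref{comm}) gives $J=-iM^2[P,F]/2$. The part of this identity that is diagonal in the windows reads
\begin{equation}
C=-\frac{iM^2}{2}\sum_j\Big(P^{(j)\dagger}F^{(j)}-F^{(j)\dagger}P^{(j)}\Big).
\end{equation}
We multiply by $w\,{\rm sgn}\,C$ and take the trace. The operator ${\rm sgn}\,C$ has norm at most one and commutes with $w$. The Schwarz inequality for the Hilbert-Schmidt norm then gives
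\begin{equation}
{\rm Tr}\,w|C|\le M^2\sum_j\|P^{(j)}\sqrt w\|\;\|F^{(j)}\sqrt w\| .
\end{equation}
A second Schwarz inequality, for the average over $\epsilon$, yields
\begin{equation}
\overline{{\rm Tr}\,w|C|}\le e^{\beta b}\,W,\qquad W=M^2\sum_j\sqrt{s_j^P\,s_j^F},
\label{step2}
\end{equation}
where
\begin{align}
s_j^P&=\int\Lambda\Big(\frac\omega b-j\Big)\frac{\omega}{1-e^{-\beta\omega}}\;d\nu_P ,\\
s_j^F&=\int\Lambda\Big(\frac\omega b-j\Big)\frac{\omega\,(\omega^2-\omega_0^2)^2}{1-e^{-\beta\omega}}\;d\nu_Q .
\end{align}
Thus $W$ is the overlap, at resolution $b$, between the spectrum of $x^2-y^2$ and the part of the scissors spectrum that lies away from $\omega_0$. Again no inverse power of the frequency appears.

It remains to control the tails of $C$. In each window choose a basis $|i\rangle$ that diagonalizes $C$, with eigenvalues $c_i=\langle i|J|i\rangle$. The weight of $|i\rangle$ satisfies $w_i\le e^{\beta b}e^{-\beta\langle i|H|i\rangle}/{\cal Z}$. By convexity of the exponential,
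\begin{equation}
{\rm Tr}\,w\,e^{\beta\Omega C}\le\frac{e^{\beta b}}{\cal Z}\sum_ie^{-\beta\langle i|H-\Omega J|i\rangle}
\le\frac{e^{\beta b}}{\cal Z}\,{\rm Tr}\,e^{-\beta(H-\Omega J)} .
\end{equation}
Under condition (\ref{apriori}), Eq.~(\ref{tail}) therefore applies to $C$ with $K=e^{\beta b}$. Combining $C^2\le\lambda J_*|C|+|C|(|C|-\lambda J_*)_+$ with Eqs.~(\ref{step1}) and (\ref{step2}), we reach our second main result,
\begin{equation}
\Theta_>\le\Theta\le\Theta_>+\frac{e^{\beta b}}{1-\omega_c/b}\Big[\lambda\,Wt_*+2\Theta_*\,e^{-\lambda^2/2}\Big].
\label{twosided}
\end{equation}
This is Eq.~(\ref{ZS}) at finite resolution, with an error bar computed from measurable responses, and extended to every Hamiltonian of the form (\ref{H}).

Equation (\ref{twosided}) shows that inertia can be hidden at low frequency only if the two quadrupole spectra overlap. When $W=0$, Eq.~(\ref{step2}) forces $C=0$, so $\Theta=\Theta_>$ exactly, for either statistics and without condition (\ref{apriori}). An example is the ideal gas in a deformed harmonic trap, whenever the lines $\pm\omega_x\pm\omega_y$ of $Q$ are at least $2b$ away from the lines $0,\pm2\omega_x,\pm2\omega_y$ of $P$. For a narrow, well resolved line in an axisymmetric trap one finds $W\simeq\Theta_{\rm rig}\Gamma\coth(\beta\omega_0/2)$. The general bound is then weaker than Eq.~(\ref{main}) by this thermal factor.

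Let us estimate what the test requires. A Thomas-Fermi condensate with chemical potential $\mu$ in an axisymmetric trap has $\Theta_{\rm rig}=4N\mu/7\omega_\perp^2$, so that $\omega_\perp t_*\simeq\sqrt{4N\mu/7T}$. At $T=\mu/2$ the threshold (\ref{normal}) is about $10^{-2}\omega_\perp$ for $N=10^3$, and $2.5\times10^{-3}\omega_\perp$ for $N=2\times10^4$. The wings of the line must be included, which demands adequate time resolution in Eq.~(\ref{Gammat}). For instance, if $\omega_0=\sqrt2\,\omega_\perp$, a thermal cloud that carries a fraction $f$ of the strength at $2\omega_\perp$ adds $f\omega_\perp/2$ to $\Gamma$. The bounds are therefore informative for cold or small samples. For large warm clouds they remain true but do not improve on $\Theta\le\Theta_*$, and the rotor example shows that no criterion based on the width alone can change the scale of the threshold. We do not claim that existing data meet the criterion. We also stress that the sample must be in equilibrium with respect to its angular momentum, as the definition of $\Theta$ presupposes.

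To summarize, the commutation relations (\ref{comm}) tie the inertia of arbitrarily slow modes to the shape of the quadrupole response at finite frequency. They provide the upper bound on $\Theta$ that is needed to infer superfluidity from angular oscillations. In an axisymmetric trap the bound depends on a single width, can be evaluated from a record of duration of order $\sqrt{\Theta_{\rm rig}/T}$, and is optimal in scale. In a deformed trap it brackets the moment of inertia without any assumption on the unresolved part of the spectrum.

\begin{references}

\bibitem{Marago}
O.M.~Marag\`o {\em et al.}, Phys. Rev. Lett. {\bf 84}, 2056 (2000); see also {\em The moment of inertia and the scissors mode of a Bose-condensed gas}, e-print cond-mat/0109193.

\bibitem{Wright}
M.J.~Wright {\em et al.}, Phys. Rev. Lett. {\bf 99}, 150403 (2007).

\bibitem{Tanzi}
L.~Tanzi {\em et al.}, Science {\bf 371}, 1162 (2021).

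\bibitem{Norcia}
M.A.~Norcia {\em et al.}, Phys. Rev. Lett. {\bf 129}, 040403 (2022).

\bibitem{ZS}
F.~Zambelli and S.~Stringari, Phys. Rev. A {\bf 63}, 033602 (2001); e-print cond-mat/0004325.

\bibitem{Leggett}
A.J.~Leggett, Phys. Rev. Lett. {\bf 25}, 1543 (1970).

\bibitem{GOS}
D.~Gu\'ery-Odelin and S.~Stringari, Phys. Rev. Lett. {\bf 83}, 4452 (1999).

\bibitem{Cozzini}
M.~Cozzini and S.~Stringari, Phys. Rev. Lett. {\bf 91}, 070401 (2003).

\bibitem{Riedl}
S.~Riedl, E.R.~S\'anchez Guajardo, C.~Kohstall, J.~Hecker Denschlag, and R.~Grimm, New J. Phys. {\bf 13}, 035003 (2011).

\bibitem{RRS}
S.M.~Roccuzzo, A.~Recati, and S.~Stringari, Phys. Rev. A {\bf 105}, 023316 (2022).

\bibitem{ZS98}
F.~Zambelli and S.~Stringari, Phys. Rev. Lett. {\bf 81}, 1754 (1998).

\bibitem{Gordon}
R.G.~Gordon, J. Chem. Phys. {\bf 43}, 1307 (1965).

\bibitem{fluct}
P.~Kovtun, G.D.~Moore, and P.~Romatschke, Phys. Rev. D {\bf 84}, 025006 (2011); C.~Chafin and T.~Sch\"afer, Phys. Rev. A {\bf 87}, 023629 (2013).

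\bibitem{Simon}
B.~Simon, Phys. Rev. Lett. {\bf 36}, 1083 (1976); {\em Functional Integration and Quantum Physics} (Academic, New York, 1979).

\bibitem{S96}
S.~Stringari, Phys. Rev. Lett. {\bf 76}, 1405 (1996).

\bibitem{nota}
With harmonic pair forces the center of mass, of frequency $\omega_\perp$, separates from internal oscillators of frequency $\omega_r$. For $\omega_0=2\omega_r$ the internal motion contributes nothing to $\Gamma$ and contributes its own $\langle J^2\rangle$ to $D$. Adding the center of mass gives $\Theta_{\rm rig}\Gamma=|1-\omega_r^2/\omega_\perp^2|\coth(\beta\omega_\perp/2)$ and $D\le T\Theta+(\omega_r/\omega_\perp)^2\coth^2(\beta\omega_\perp/2)$. The corrections to the ideal gas values do not grow with $N$. For bosons, letting $\lambda$ grow slowly with $N$, the right side of Eq.~(\ref{main}) is therefore $\Theta+o(\Theta_*)$.

\end{references}

\end{document}
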